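\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\epsilon{\varepsilon}
\newcommand\om{\omega}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\CP{\mathbb{CP}}
\newcommand\kk{\Bbbk}
\newcommand\HH{\mathscr H}
\newcommand\TT{\mathscr T}
\newcommand\BB{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\DD{\mathcal D}
\newcommand\GG{\mathcal G}
\newcommand\MM{\mathcal M}
\newcommand\NN{\mathcal N}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathcal P}
\newcommand\dbar{\overline\partial}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Hilb}{Hilb}
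\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Quantization of Gieseker stable bundles and the spectral gap
of the Berezin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the spectral gap of the Berezin transform of a balanced vector
bundle measures its distance to the strictly semistable locus of Gieseker's
moduli space, up to powers and up to polynomial factors in the quantum number.
The estimate is uniform over the moduli space. We deduce that Donaldson's
iterations converge in polynomially many steps on every Gieseker stable bundle.
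We also characterize Mumford stability by the size of the gap, and show that
the gap can decay faster than any prescribed power of the quantum number.
\end{abstract}

\section{Introduction}

Quantization turns geometric problems on a holomorphic vector bundle into
problems of linear algebra, posed on spaces whose dimension grows as the
Planck constant tends to $0$. This is useful to the extent that the finite
dimensional problems remain well conditioned. In this paper, we determine up
to powers the conditioning of the problem which quantizes the Hermite-Einstein
equation, for all Gieseker stable bundles with a given Hilbert polynomial.

Let $X$ be a compact connected complex manifold of dimension $n$, and let
$(L,h^L)$ be a holomorphic Hermitian line bundle such that
$\om:=\frac{\sqrt{-1}}{2\pi}R^L$ is a K\"ahler form. We write $\nu$ for the
Liouville measure, normalized to have mass $1$. By Yau's theorem, every smooth
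volume form of mass $1$ is of this form for some $h^L$. Given a holomorphic
vector bundle $E$ of rank $r\geq 2$ and a large \emph{quantum number}
$p\in\N$, set
\begin{equation}
E_p:=E\otimes L^p\,,\qquad \HH_p:=H^0(X,E_p)\,,\qquad N:=\dim\HH_p\,.
\end{equation}
A Hermitian product $q$ on $\HH_p$ induces a quotient metric $\FS(q)$ on $E_p$
through the evaluation maps. \emph{Donaldson's map} \cite{Don09,DKLR07} is
defined by
\begin{equation}\label{Tdef}
\TT(q):=\Hilb(\FS(q))\,,\qquad\text{where}\quad
\Hilb(h):=\frac Nr\int_X h(\cdot,\cdot)\,d\nu\,,
\end{equation}
and its fixed points are called \emph{balanced products}.

A torsion-free sheaf $E$ is \emph{Gieseker stable} if every subsheaf $F$ with
$0<\rk F<\rk E$ satisfies
\begin{equation}\label{Gies}
\frac{\chi(F\otimes L^p)}{\rk F}<\frac{\chi(E\otimes L^p)}{\rk E}
\qquad\text{for all large }p\,,
\end{equation}
and \emph{semistable} if the weak inequality holds. It is \emph{Mumford stable}
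if strict inequality already holds for the coefficients of $p^{n-1}$.
Wang showed in \cite{Wan02} that a Gieseker stable bundle admits a balanced
product $q_p$ for all large $p$, unique up to scale, and Seyyedali showed in
\cite{Sey09} that the iterations of \eqref{Tdef} converge; see \cite{Sey26} for
the non-simple case. The differential of $\TT$ at $q_p$ has the eigenvalue $1$
due to scaling, and we write $\beta_p(E)$ for the next one. Ioos and
Polterovich \cite{IP21} identified it with the second eigenvalue of the
\emph{Berezin transform} of $(E_p,\FS(q_p))$. We call
\begin{equation}
\delta_p(E):=1-\beta_p(E)
\end{equation}
the \emph{spectral gap} of $E$. For a fixed Mumford stable bundle, they prove
in \cite[Th.\,1.2]{IP21} that
\begin{equation}\label{IP}
\delta_p(E)=\frac{\lambda_1^E}{4\pi p}+o(p^{-1})\,,
\end{equation}
where $\lambda_1^E>0$ is the first positive eigenvalue of the Laplacian on
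$\End(E)$ for the Hermite-Einstein metric. The case of line bundles is in
\cite{IKPS20}, and a closely related estimate is due to Keller, Meyer and
Seyyedali \cite{KMS16}.

These results rest on the smooth convergence of balanced metrics as
$p\to+\infty$, established in \cite{Wan05}. If $E$ is Gieseker stable without
being Mumford stable, there is no Hermite-Einstein metric to converge to. If $E$
is allowed to vary, it can degenerate to a sheaf which is not locally free.
Our main result covers both situations.

Fix the Hilbert polynomial $P$ of a bundle of rank $r$. Let $\MM$ be the
projective moduli space of semistable sheaves with this Hilbert polynomial, and
let $\MM^s\subset\MM$ be the open subset of Gieseker stable ones. Fix a
projective embedding of $\MM$, and using the Fubini-Study distance, set
\begin{equation}
d(E):=\min\big\{1,\ \mathrm{dist}([E],\MM\setminus\MM^s)\big\}\,,
\end{equation}
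with $d(E)=1$ if $\MM^s=\MM$. In Section \ref{specsec}, we prove the following.

\begin{theorem}\label{main}
There exist $K,\,p_0\in\N$, depending only on $(X,L,\om)$ and $P$, such that for
every Gieseker stable bundle $E$ with Hilbert polynomial $P$ and every
$p\geq p_0$,
\begin{equation}\label{mainfla}
\left(\frac{d(E)}{p}\right)^{K}\leq\ \delta_p(E)\ \leq\ p\,d(E)^{1/K}\,.
\end{equation}
\end{theorem}

Thus the gap of each Gieseker stable bundle is bounded below by a negative power
of $p$. When there are no strictly semistable sheaves, for instance when rank
and degree are coprime, the single bound $\delta_p(E)\geq p^{-K}$ holds for all
bundles in the moduli space, however close they are to singular sheaves. The
analytic approach to Gieseker stability of Leung \cite{Leu97} and of Dervan,
McCarthy and Sektnan \cite{DMS24} assumes that the graded object of the slope
Jordan-H\"older filtration is locally free. We make no such assumption.

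The gap is an infinitesimal quantity, and the constant in the convergence
estimate of \cite[Th.\,1.2]{IP21} depends in an unspecified way on $p$ and on the
initial product. We show in Section \ref{globsec} that the gap controls the
global dynamics as well. For Hermitian products $q$ and $q'$, write
$\kappa(q,q')\geq 1$ for the ratio of the extreme eigenvalues of $q$ with respect
to $q'$.

\begin{theorem}\label{iter}
1) In the setting of Theorem \ref{main} and after increasing $K$, for every
Hermitian product $q$ on $\HH_p$ and every $\epsilon\in(0,1/2)$, we have
\begin{equation}
\kappa\big(\TT^j(q),q_p\big)\leq 1+\epsilon\qquad\text{for all}\quad
j\geq\left(\frac{p}{d(E)}\right)^{K}\log\frac{\kappa(q,q_p)}{\epsilon}\,.
\end{equation}

2) For every Gieseker stable bundle $E$ and every Hermitian metric $h^E$ on $E$,
there exists $K'\in\N$ such that
$\kappa\big(\Hilb(h^E\otimes h^{L^p}),q_p\big)\leq p^{K'}$ for all large $p$.
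\end{theorem}

Starting from any smooth metric, Donaldson's iterations therefore compute the
balanced product to precision $\epsilon$ in $p^{O(1)}\log(1/\epsilon)$ steps.
Spectral gaps have been used as a hypothesis for the fast convergence of related
scaling algorithms by Kwok, Lau and Ramachandran \cite{KLR21} and by Franks and
Moitra \cite{FM20}. Here the gap is deduced from stability.

In Section \ref{exsec}, we show that the exponent $1$ of \eqref{IP} is special to
Mumford stable bundles, and that $K$ cannot be bounded in terms of $(X,L,\om)$
alone.

\begin{theorem}\label{sharp}
1) Let $E$ be Gieseker stable, and let $F\subset E$ be a subsheaf of rank
$0<k<r$. Then as $p\to+\infty$,
\begin{equation}\label{Cheeger}
\delta_p(E)\leq\left(\frac{r}{r-k}+o(1)\right)
\left(1-\frac{r\,\chi(F\otimes L^p)}{k\,\chi(E\otimes L^p)}\right).
\end{equation}
In particular, $E$ is Mumford stable if and only if $\liminf p\,\delta_p(E)>0$,
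and otherwise $\delta_p(E)=O(p^{-2})$.

2) For every integer $w\geq1$, there is a Gieseker stable bundle $E$ of rank
$6w+4$ over $(\CP^1)^5$, with its standard polarization and measure, such that
$\delta_p(E)=O(p^{-(3w+1)/2})$.
\end{theorem}

The right hand side of \eqref{Cheeger} is at least of order $p^{-n}$, so that for
$w\geq4$, the gap in Part 2 is smaller than any subsheaf predicts. We do not
determine the exact order of $\delta_p(E)$ for a general $E$, and our exponent
$K$ is not effective.

The proof of Theorem \ref{main} has two ingredients. In Section \ref{C0sec}, we
establish a \emph{partial $\mathscr C^0$-estimate}: up to polynomial factors,
the balanced product at level $p$ is determined by an embedding of $E$ in a
fixed vector bundle. The embedding is given by orthonormal sections, as in the
comparison of the Gieseker and Uhlenbeck compactifications \cite{Li93,GSTW21}. To
control it, we play a sharp upper bound for a Bergman function against a
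dimension count, in the manner of Berman \cite{Ber04}. This upper bound comes
from the spectral theory of the \emph{scalar} Berezin transform, and requires no
regularity of the balanced metric. In Section \ref{divsec}, we establish a
version with parameters of the division theorem with bounds of Ehrenpreis and
Malgrange, following H\"ormander \cite[\S\,7.6]{Hor90}. It allows us to turn an
almost invariant subspace of $\HH_p$ into a destabilizing subsheaf.

\section{Berezin transform and balanced products}

In this Section, we express the spectral gap through a Dirichlet form, relate it
to the global dynamics of $\TT$, and collect the facts on stability that we need.
Throughout the paper, $C$ and $c$ denote positive constants independent of $E$
and $p$, unless $E$ has been fixed.

\subsection{The Dirichlet form}

Assume that $E_p$ is globally generated with no higher cohomology, and let $q$ be
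a balanced product. Write $J_x:E_{p,x}\to\HH_p$ for the adjoint of the evaluation
map $\ev_x$ with respect to $\FS(q)$ and $q$. Then $J_x$ is an isometry, and
$\Pi_x:=J_x\ev_x$ is the orthogonal projector with the same kernel as $\ev_x$.
The balanced condition reads
\begin{equation}\label{bal}
\frac Nr\int_X\Pi_x\,d\nu(x)=\Id\,.
\end{equation}
The \emph{Berezin symbol} of $A\in\End(\HH_p)$ and the \emph{Berezin-Toeplitz
quantization} of a section $B$ of $\End(E)$ are
\begin{equation}
\sigma(A)(x):=\ev_xAJ_x\,,\qquad
T(B):=\frac Nr\int_XJ_xB(x)\ev_x\,d\nu(x)\,.
\end{equation}
The Berezin transform $\sigma\circ T$ has the same non-zero spectrum as
$\cS:=T\circ\sigma$, which is the differential of $\TT$ at $q$ by
\cite[Cor.\,4.4]{IP21}. The operator $\cS$ fixes $\Id$, preserves positive
operators, and is self-adjoint and non-negative for the Hilbert-Schmidt product.
With Hilbert-Schmidt norms, \eqref{bal} gives
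\begin{equation}\label{Dir}
\DD(A):=\langle A-\cS(A),A\rangle
=\frac Nr\int_X\|\Pi_xA(\Id-\Pi_x)\|^2\,d\nu(x)\,,
\end{equation}
and $\delta_p(E)$ is the minimum of $\DD(A)/\|A\|^2$ over traceless $A\neq0$.

\begin{lem}\label{Dlem}
Let $A\in\End(\HH_p)$.

1) We have $\DD(A^*)=\DD(A)$, and $\DD(A)=0$ if and only if $A$ is induced by a
holomorphic endomorphism of $E$. In particular, $\delta_p(E)>0$ if
$H^0(X,\End E)=\C$.

2) We have $\int_X|\dbar\sigma(A)|\,d\nu\leq C\,\DD(A)^{1/2}$.

3) Let $A$ be an orthogonal projector, and let $\sigma_1\geq\dots\geq\sigma_r$ be
the eigenvalues of $\sigma(A)$. Then for all $0\leq k\leq r$,
\begin{equation}\label{Dproj}
\DD(A)=\frac Nr\int_X\sum_j\sigma_j(1-\sigma_j)\,d\nu
\leq\frac{kN}{r}-\rk A+\frac{2N}{r}\int_X\sum_{j>k}\sigma_j\,d\nu\,.
\end{equation}
\end{lem}
\begin{proof}
The operator $\cS$ commutes with $A\mapsto A^*$. By \eqref{Dir}, we have
$\DD(A)=0$ if and only if $A$ preserves every $\Ker\ev_x$, that is, descends
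to $E_p$. This gives 1).

As $\ev$ is holomorphic and $\ev J=\Id$, the form $\dbar J$ takes values in
$\Ker\ev$, and $\dbar\sigma(A)=\ev A\,\dbar J$. Hence
$|\dbar\sigma(A)|\leq\|\Pi A(\Id-\Pi)\|\,|\dbar J|$. Now $\dbar J$ is the second
fundamental form of $E_p$ as a quotient of a flat bundle. By the Chern-Weil
formula, $\int_X|\dbar J|^2d\nu$ is a fixed multiple of the degree of $E_p$, hence
at most $Cp$. Since $p\leq CN$, the Cauchy-Schwarz inequality gives 2).

The equality in \eqref{Dproj} follows from \eqref{Dir}. By \eqref{bal}, we have
$\rk A=\frac Nr\int_X\sum_j\sigma_j\,d\nu$, so that the inequality follows from
$2\sigma_j-\sigma_j^2\leq\min\{1,2\sigma_j\}$.
\end{proof}

\subsection{Global convergence of Donaldson's iterations}\label{globsec}

The following Proposition is a non-linear version of Doeblin's classical argument
for Markov chains.

\begin{prop}\label{global}
Let $q$ be a balanced product with $\delta_p(E)>0$. For every Hermitian product
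$q'$, the sequence $\kappa(\TT^j(q'),q)$ is non-increasing, and
\begin{equation}\label{contr}
\kappa(\TT^j(q'),q)-1\leq\tfrac34\big(\kappa(q',q)-1\big)\qquad\text{for all}\quad
j\geq\frac{\log(2N)}{\delta_p(E)}\,.
\end{equation}
\end{prop}
\begin{proof}
Identify $q'=q(g\,\cdot,\cdot)$ with the positive operator $g$, so that
$\TT(g)=T(\sigma(g^{-1})^{-1})$. Both $\sigma$ and $T$ are compressions by
isometries, and the inverse of a compression of a positive operator is at most
the compression of its inverse. Hence $\TT(g)\leq\cS(g)$ and
$\TT(g)^{-1}\leq\cS(g^{-1})$. As $\cS$ preserves the order, we get by induction
\begin{equation}\label{sandwich}
\TT^j(g)\leq\cS^j(g)\,,\qquad\TT^j(g)^{-1}\leq\cS^j(g^{-1})\,.
\end{equation}
This implies the monotonicity. Set $\tau:=\Tr/N$. For $A\geq0$ and $j$ as in
\eqref{contr}, we have
$\|\cS^j(A)-\tau(A)\Id\|\leq\beta_p(E)^j\Tr A\leq\tau(A)/2$, so that
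$\cS^j(A)\geq\tau(A)/2$.

By homogeneity, we may assume $1\leq g\leq\kappa:=\kappa(q',q)$. Apply the last
inequality to $1-g/\kappa$ and $1-g^{-1}$, whose normalized traces we denote by
$t_1$ and $t_2$. Then \eqref{sandwich} gives $\TT^j(g)\leq\kappa(1-t_1/2)$ and
$\TT^j(g)^{-1}\leq1-t_2/2$. Since $2-x/\kappa-1/x\geq1-1/\kappa$ on $[1,\kappa]$,
one of $t_1,t_2$ is at least $(1-1/\kappa)/2$. Thus
$\kappa(\TT^j(q'),q)\leq\kappa-(\kappa-1)/4$.
\end{proof}

\subsection{Gieseker stability}

From now on, stable means Gieseker stable. We use the following results of
Gieseker, Maruyama, Simpson and Le Potier.

\begin{theorem}\label{HL}
\textup{\cite[Prop.\,2.3.1, Th.\,3.3.7, 4.3.4, 4.4.1]{HL10}}

1) Semistable sheaves with Hilbert polynomial $P$ form a bounded family. In a
flat family with Hilbert polynomial $P$, the semistable members form a Zariski
open set, on which $E\mapsto[E]$ is a morphism to $\MM$. A semistable sheaf is
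stable if and only if its class lies in $\MM^s$.

2) There exists $p_0\in\N$ such that for all $p\geq p_0$, a torsion-free sheaf $E$
with Hilbert polynomial $P$ and $h^0(E\otimes L^p)=P(p)$ is semistable if and
only if
\begin{equation}
h^0(F\otimes L^p)\leq\frac{\rk F}{r}\,P(p)
\end{equation}
for all subsheaves $F$ with $0<\rk F<r$. It is stable if and only if all these
inequalities are strict.
\end{theorem}

Increasing $p_0$, for every stable bundle $E$ with Hilbert polynomial $P$ and
$p\geq p_0$, the bundle $E_p$ is globally generated with $N=P(p)$, and its
Gieseker point is stable by Part 2 and the criterion of \cite{Gie77}. It then
admits a balanced product by \cite{Wan02} and \cite[Th.\,2]{PS03}. As stable
bundles have only scalar endomorphisms, Lemma \ref{Dlem} gives $\delta_p(E)>0$.

\section{A partial $\mathscr C^0$-estimate for balanced metrics}\label{C0sec}

Let $E$ be a stable bundle with Hilbert polynomial $P$, and let $q$ be a balanced
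product at level $p$. We endow $E$ with the metric $h$ defined by
$h\otimes h^{L^p}=\FS(q)$, so that for all $s\in\HH_p$,
\begin{equation}\label{supL2}
\sup_X|s|^2\leq\|s\|_q^2=\frac Nr\int_X|s|^2\,d\nu\,.
\end{equation}
In this Section, we study the sections of $E\otimes L^m$ and $E^*\otimes L^m$ with
respect to $h$, for $m$ independent of $p$. We fix $a\in\N$ such that $L^a$ defines
a projectively normal embedding $X\subset\CP^M$, and set $V:=\int_X\om^n/n!$.

\subsection{Subsolutions of the scalar Berezin transform}

Let $\PP_k(x,y)$ be the Bergman kernel of $L^k$ with respect to $h^L$ and $\nu$.
Its restriction to the diagonal satisfies $\rho_k=Vk^n(1+O(1/k))$. The scalar
Berezin transform
\begin{equation}
\BB_ku\,(x):=\frac1{\rho_k(x)}\int_X|\PP_k(x,y)|^2\,u(y)\,d\nu(y)
\end{equation}
is a Markov operator, self-adjoint on $L_2(X,\rho_k\nu)$. Write $\Delta\geq0$ for
the Laplace-Beltrami operator, and set $\Delta_k:=4\pi k(1-\BB_k)$.

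\begin{theorem}\label{IKPS}\textup{\cite[Th.\,3.1, Prop.\,3.8]{IKPS20}}
As $k\to+\infty$, the $j$-th eigenvalue of $\Delta_k$ converges to the $j$-th
eigenvalue of $\Delta$ for every $j$, and $\Delta_kf\to\Delta f$ uniformly for
every smooth function $f$.
\end{theorem}

\begin{lem}\label{sub}
There exists $C_1>0$ with the following property. For every $m\in\N$, every $p$
large in terms of $m$ and every holomorphic section $s$ of $E\otimes L^m$,
respectively $E^*\otimes L^m$, the function $u:=|s|^2$ satisfies
\begin{equation}\label{subfla}
u\leq\Big(1+\frac{nm+C_1}{p}\Big)\,\BB_ku\,,
\end{equation}
with $k=p-m$, respectively $k=p+m$. In particular,
$\sup u\leq Cp^n\int_Xu\,d\nu$.
\end{lem}
\begin{proof}
Fix $x\in X$. In the first case, apply \eqref{supL2} to $s\otimes\PP_k(\cdot,x)$
to get $\rho_k(x)u(x)\leq\frac Nr\BB_ku(x)$.

In the second case, choose a unit vector $e\in E_{p,x}$ with $|s(x)e|^2=u(x)$, and
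set $s':=J_xe$. Then $\int_X|s'|^2d\nu=r/N$, and the contraction of $s$ with $s'$
is a holomorphic section of $L^k$. The reproducing formula and the Cauchy-Schwarz
inequality give $u(x)\leq\frac rN\rho_k(x)\BB_ku(x)$.

Since $N/r=Vp^n(1+O(1/p))$, we get \eqref{subfla} in both cases, with $C_1$
independent of $m$. The last statement follows from
$|\PP_k(x,y)|^2\leq\rho_k(x)\rho_k(y)$.
\end{proof}

\begin{lem}\label{limit}
There is a sequence $\epsilon_m\to0$ with the following property. Fix $m$, and let
$u_i=|s_i|^2$ be functions as in Lemma \ref{sub}, for bundles $E_i$ and levels
$p_i\to+\infty$, with $\int_Xu_i\,d\nu$ bounded. Then a subsequence converges in
$L_2$, and its limit $u$ satisfies almost everywhere
\begin{equation}\label{sharpmean}
u\leq(1+\epsilon_m)\,Vm^n\int_Xu\,d\nu\,.
\end{equation}
\end{lem}
\begin{proof}
Set $c_m:=4\pi(nm+C_1)$, so that \eqref{subfla} reads
$\Delta_ku_i\leq(c_m+o(1))\BB_ku_i$. We may assume $u_i\neq0$. Pairing with
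$u_i\geq0$ gives $\langle\Delta_ku_i,u_i\rangle\leq C\|u_i\|^2$.
By Theorem \ref{IKPS}, the eigenfunctions of $\Delta$ are quasimodes of
$\Delta_k$, and the eigenvalues converge with multiplicity. Thus for $\lambda$
outside the spectrum of $\Delta$, the spectral projector of $\Delta_k$ on
$[0,\lambda]$ converges in norm to that of $\Delta$. The remaining component of
$u_i/\|u_i\|$ has squared norm at most $C/\lambda$. Hence the sequence
$u_i/\|u_i\|$ is precompact in $L_2$, with limit points in the Sobolev space $H^1$.
These are non-negative and non-zero, so that $\|u_i\|$ is bounded.

We thus get a limit $u\in H^1$. Pairing with smooth test functions and using
Theorem \ref{IKPS} again, it satisfies $\Delta u\leq c_mu$ weakly. We claim that
in fact
\begin{equation}\label{logsub}
\Delta\log(u+\epsilon)\leq c_m\qquad\text{for all }\epsilon>0\,.
\end{equation}
Let $\theta\in H^0(X,L^a)$. The above applied to $s_i\otimes\theta$ gives
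$\Delta(u|\theta|^2)\leq(c_m+4\pi na)u|\theta|^2$. Where $\theta\neq0$, we have
$\Delta\log|\theta|^2=4\pi na$. Let $\psi\geq0$ be smooth with support in this set,
and set $\xi:=\nabla\log|\theta|^2$. Testing against $\psi/|\theta|^2$, we get
\begin{equation}\label{drift}
\int_X\langle\nabla u,\nabla\psi\rangle\,d\nu\leq
\int_X\psi\,\big(c_mu+2\langle\xi,\nabla u\rangle+|\xi|^2u\big)\,d\nu\,.
\end{equation}
As $L^a$ is very ample, the value of $\xi$ at a given point is arbitrary. By
partitions of unity, \eqref{drift} holds for all smooth $\psi\geq0$ and all
continuous vector fields $\xi$. By dominated convergence, it holds for all bounded
measurable $\xi$. Taking truncations of $\xi=-\nabla u/(u+\epsilon)$, we obtain
\begin{equation}
\int_X\langle\nabla u,\nabla\psi\rangle\,d\nu\leq
\int_X\psi\,\Big(c_mu-\frac{|\nabla u|^2}{u+\epsilon}\Big)\,d\nu\,.
\end{equation}
This extends to bounded non-negative $\psi\in H^1$, and replacing $\psi$ by
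$\psi/(u+\epsilon)$ gives \eqref{logsub}.

Let now $H_t(x,y)$ be the heat kernel of $\Delta$ with respect to the Riemannian
measure $V\nu$. Its classical expansion as $t\to0$ gives, uniformly in $x$,
\begin{equation}
\int_XH_t(x,y)\log H_t(x,y)\,V d\nu(y)=-n\log(4\pi t)-n+o(1)\,.
\end{equation}
By \eqref{logsub} and Jensen's inequality, we have almost everywhere
\begin{equation}
\begin{split}
\log(u+\epsilon)&\leq c_mt+e^{-t\Delta}\log(u+\epsilon)\\
&\leq c_mt+\log\int_X(u+\epsilon)\,Vd\nu+\int_XH_t\log H_t\,Vd\nu\,.
\end{split}
\end{equation}
Taking $t=1/(4\pi m)$, so that $c_mt=n+C_1/m$, and letting $\epsilon\to0$, we get
\eqref{sharpmean}.
\end{proof}

\subsection{Embedding in a fixed bundle}

Write $\mathsf s_1\geq\mathsf s_2\geq\dots$ for the singular values of a linear map.
If $f\neq0$ is a holomorphic section of a fixed Hermitian bundle over $X$, then
$\log|f|^2$ is $C\om$-plurisubharmonic. By \cite[Prop.\,2.1]{Tia87}, there exist
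$C,\,\alpha>0$ depending only on that bundle such that for all $\epsilon>0$,
\begin{equation}\label{Remez}
\nu\big\{|f|<\epsilon\sup|f|\big\}\leq C\epsilon^\alpha\,.
\end{equation}

\begin{prop}\label{C0}
There exist $m\in a\N$, $p_0\in\N$ and $C,\,\alpha>0$ such that for every stable
bundle $E$ with Hilbert polynomial $P$ and every $p\geq p_0$, there are
holomorphic homomorphisms
\begin{equation}
\pi:(L^{-m})^{\oplus P(m)}\longrightarrow E\,,\qquad
\Phi:E\longrightarrow(L^m)^{\oplus b}\,,
\end{equation}
with $b\leq C$, satisfying the following with respect to $h$ and $h^L$.
\begin{enumerate}
\item We have $|\pi|\leq p^C$ and $|\Phi|\leq p^C$ over $X$.
\item We have $\mathsf s_r(\pi)\geq1$ and $\mathsf s_r(\Phi)\geq1$ on a set $\Omega$
with $\nu(\Omega)\geq1/2$.
\item For all $\epsilon>0$, we have
$\nu\{\mathsf s_r(\Phi)<\epsilon p^{-C}\}\leq C\epsilon^\alpha$.
\item For all $s\in\HH_p$, we have
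$p^{-C}\|s\|_q\leq\sup|\Phi s|\leq p^C\|s\|_q$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $\eta:=1/(20r)$. The bundles $E$ and their duals form bounded families. We can
thus fix $m\in a\N$ such that $\epsilon_m\leq\eta$, that $h^0(E\otimes L^m)=P(m)$,
and that both $P(m)$ and $b:=h^0(E^*\otimes L^m)$ are at least $(1-\eta)rVm^n$ for
all $E$. Let $\pi$ and $\Phi$ be given by $L_2$-orthonormal bases of
$H^0(X,E\otimes L^m)$ and $H^0(X,E^*\otimes L^m)$. Then 1 follows from
Lemma \ref{sub}.

Consider any sequence of bundles and of levels tending to infinity. By
Lemma \ref{limit} and polarization, the Gram matrices $\pi^*\pi$ converge in $L_2$
along a subsequence. Almost everywhere, the limit has rank at most $r$, and its
eigenvalues $g_1\geq\dots\geq g_r$ are at most $(1+\eta)Vm^n$. The integral of its
trace is $P(m)$. Therefore
\begin{equation}
\int_X\big((1+\eta)Vm^n-g_r\big)\,d\nu\leq(1+\eta)rVm^n-P(m)\leq2\eta rVm^n\,,
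\end{equation}
so that $\nu\{g_r<Vm^n/2\}\leq1/5$. We may assume $Vm^n\geq4$. As the sequence was
arbitrary, we get $\nu\{\mathsf s_r(\pi)<1\}\leq1/4$ for all $E$ and all $p$ beyond
some $p_0$. The same argument applies to $\Phi$, and this gives 2.

The composition $\Psi:=\Phi\pi$ is a section of one of finitely many fixed bundles,
and $\sup|\Lambda^r\Psi|\geq1$ by 2. By 1, we have
$\mathsf s_r(\Phi)\geq p^{-C}|\Lambda^r\Psi|$, so that 3 follows from \eqref{Remez}.

The upper bound in 4 follows from 1 and \eqref{supL2}. By 3, after increasing $C$,
we have $|s|\leq p^C|\Phi s|$ outside a set of measure $r/(2N)$. Then \eqref{supL2}
gives
\begin{equation}\label{absorb}
\|s\|_q^2\leq\frac Nr\,p^{2C}\sup|\Phi s|^2+\frac12\|s\|_q^2\,,
\end{equation}
which implies the lower bound.
\end{proof}

\section{Division with polynomial bounds}\label{divsec}

In this Section, we solve linear equations between sections of high powers of $L$
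with polynomial loss. This cannot be done uniformly for all matrices of
coefficients, since their rank jumps. We show that it can be done after a
negligible perturbation of the matrix.

\subsection{Moderate sequences}\label{modsec}

Fix a non-principal ultrafilter on $\N$, integers $p_i\to+\infty$ and real numbers
$\Lambda_i\geq p_i$. We drop the index $i$. Statements about sequences are
understood to hold for \emph{almost all} $i$, that is, on a set of the ultrafilter.

\begin{defi}
A sequence $x$ is \emph{moderate} if $|x|\leq\Lambda^K$ for some $K\in\N$, and
\emph{negligible} if $|x|\leq\Lambda^{-K}$ for each $K\in\N$.
\end{defi}

Complex sequences modulo equality almost everywhere form an algebraically closed
field. The moderate ones form a subring $\mathfrak o$, and the negligible ones form
an ideal $\mathfrak m\subset\mathfrak o$, whose complement is the set of units.
The quotient is Robinson's asymptotic field \cite{LR75}. The next Lemma is the
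standard construction of a field of representatives.

\begin{lem}
There is an algebraically closed field $\kk$ with $\C\subset\kk\subset\mathfrak o$
and $\mathfrak o=\kk\oplus\mathfrak m$.
\end{lem}
\begin{proof}
Let $\kk$ be a maximal subfield of $\mathfrak o$ containing $\C$. The roots of a monic
polynomial with moderate coefficients are moderate, so that $\kk$ is algebraically
closed. If $x\in\mathfrak o$ were not in $\kk+\mathfrak m$, then $x-y$ would be a unit
for every $y\in\kk$. This would give $\kk(x)\subset\mathfrak o$, contradicting
maximality.
\end{proof}

We call the ring homomorphism $\mathfrak o\to\kk$ the \emph{reduction}, and write it
$x\mapsto x'$. Thus $x'$ is again a sequence of complex numbers, $x-x'$ is negligible,
and $x'$ is either zero or has a moderate inverse.

Reduction extends to moderate sequences in a fixed finite dimensional vector space.
It also extends to arbitrary sequences in a projective space, by normalizing the
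largest homogeneous coordinate to be $1$. It preserves polynomial equations, hence
Zariski closed subsets, and two sequences have the same reduction if and only if their
distance is negligible. Finally, let $f$ be a morphism from a quasi-projective variety
to a projective space, defined at $y$ and at $y'$. Then
\begin{equation}\label{funct}
f(y)'=f(y')\,,
\end{equation}
since $f$ is given near $y'$ by homogeneous polynomials, one of which takes a non-zero,
hence non-negligible, value at $y'$.

\subsection{Local division}

Let $S:=\C[z_0,\dots,z_M]$, and let $\Psi$ be a matrix whose columns are homogeneous
elements of $S^b$. They generate a graded submodule $\NN=\bigoplus_d\NN_d$ of $S^b$.
We say that $\Psi$ is \emph{$\eta$-bounded up to degree $d_0$} if every $f\in\NN_d$ with
$d\leq d_0$ can be written $f=\Psi v$ with $|v|\leq\eta|f|$, where $|\cdot|$ is the largest
modulus of a coefficient. Write $D(R)$ for the ball of radius $R$ in the chart
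$\{z_0=1\}\simeq\C^M$. The following Lemma is an elementary substitute for Douady's
theory of privileged neighborhoods \cite{Dou66}.

\begin{lem}\label{local}
There exist $d_0,\,R,\,C$, depending only on $M$, $b$ and the Hilbert function of $\NN$,
with the following property. If $\Psi$ is $\eta$-bounded up to degree $d_0$, then for every
holomorphic vector-valued $u$ on $D(R)$, there is a holomorphic $v$ on $D(1/R)$ with
\begin{equation}
\Psi v=\Psi u\,,\qquad\sup_{D(1/R)}|v|\leq C\eta\sup_{D(R)}|\Psi u|\,.
\end{equation}
\end{lem}
\begin{proof}
The graded submodules with a given Hilbert function form a closed subset of a product of
Grassmannians, one for each degree, hence a compact space. It thus suffices to find
constants valid for all $\NN$ near a given $\overline\NN$.

Let $\bar g_1,\dots,\bar g_s$ be a homogeneous monic Gr\"obner basis of $\overline\NN$ for a
lexicographic order, with leading monomials $\mu_1,\dots,\mu_s$, and let $d_0$ be their
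largest degree. Give positive weights to the variables and to the basis of $S^b$, so that
the weighted $\ell^1$-norm of the coefficients satisfies
$\|\bar g_j-\mu_j\|\leq\|\mu_j\|/4$. By homogeneity, we can give $z_0$ the weight $1$. Every
$\NN$ near $\overline\NN$ contains homogeneous elements $g_j$ with
$\|g_j-\mu_j\|\leq\|\mu_j\|/2$.

Let $Z_d\subset S_d^b$ be spanned by the monomials divisible by no $\mu_j$. Sorting
monomials, we write any $f\in S^b_d$ as $\sum u_j\mu_j+f_0$ with $f_0\in Z_d$ and
$\sum\|u_j\|\|\mu_j\|+\|f_0\|=\|f\|$. Replacing $\mu_j$ by $g_j$ creates an error of norm at
most $\|f\|/2$. By iteration, we get
\begin{equation}\label{Groeb}
f=\sum u_jg_j+f_0\,,\qquad f_0\in Z_d\,,\qquad\sum\|u_j\|\|\mu_j\|\leq2\|f\|\,.
\end{equation}
So $\NN_d+Z_d=S_d^b$. This sum is direct, as $Z_d$ is a complement of $\overline\NN_d$ and
$\dim\NN_d=\dim\overline\NN_d$. Hence $f_0=0$ whenever $f\in\NN_d$.

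Set now $z_0=1$, and let $D\subset\C^M$ be the polydisc whose radii are the weights. Choose
$R$ with $D(1/R)\subset D$ and $2\overline D\subset D(R)$. Write $g_j=\Psi v_j$ with
$|v_j|\leq C\eta$. If $u$ is a polynomial, apply \eqref{Groeb} to a homogenization
$f\in\NN$ of $\Psi u$. Then $v:=\sum u_jv_j$ satisfies $\Psi v=\Psi u$, and by Cauchy's
estimates, $\sup_D|v|\leq C\eta\|f\|\leq C\eta\sup_{2D}|\Psi u|$. For a general $u$, apply
this to its Taylor polynomials and use Montel's theorem.
\end{proof}

\subsection{Global division}

We call \emph{free} a bundle of the form $(L^{aj})^{\oplus b}$ with $j\in\Z$. A sequence of
homomorphisms between two fixed bundles is \emph{defined over $\kk$} if it is its own
reduction.

\begin{prop}\label{division}
Let $\Psi_0:R_0\to R_{-1}$ be a sequence of homomorphisms between fixed free bundles,
defined over $\kk$. There exists $K\in\N$ such that every global section $w$ of the sheaf
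$\im(\Psi_0)\otimes L^p$ can be written $w=\Psi_0v$, with $v\in H^0(X,R_0\otimes L^p)$ and
$\sup|v|\leq\Lambda^K\sup|w|$.
\end{prop}
\begin{proof}
For $x\in X$, write $B(x,\rho)$ for the intersection of $X$ with the Fubini-Study ball of
radius $\rho$ around $x$. For small $\rho$, let $\mathcal U_\rho$ be the cover of $X$ by these
sets, centered at a maximal $\rho/2$-separated subset. Their finite intersections are
Stein, and the multiplicity of the cover is bounded by some $n_0$ independent of $\rho$.
Below, \emph{with bounds} means that the supremum of the output is at most a fixed power of
$\Lambda$ times the supremum of the input.

\medskip\noindent\emph{Step 1: a resolution.}
Over the field $\kk$, choose free bundles $R_j$ and homomorphisms $\Psi_j:R_j\to R_{j-1}$
with $\im\Psi_j=\Ker\Psi_{j-1}$, for $1\leq j\leq n_0$. Lift each $\Psi_j$, $j\geq0$, to a
matrix of homogeneous polynomials. Adjoin as further columns the products of the basis
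vectors with homogeneous generators of the ideal of $X$, and call the result
$\widetilde\Psi_j$.

All coefficients lie in a finitely generated $\C$-algebra $\mathfrak a\subset\kk$. By generic
freeness, after inverting one element of $\mathfrak a$, the exactness of the complex and the
Hilbert functions of the modules $\im\widetilde\Psi_j$ are preserved by every specialization
$\mathfrak a\to\C$. As $\mathfrak a$ is finitely presented, taking the $i$-th term of the
sequences is such a specialization for almost all $i$. Thus the complex is exact, and the
constants of Lemma \ref{local} are independent of $i$. In each degree $d\leq d_0$, a non-zero
minor of maximal size of $\widetilde\Psi_j$ lies in $\kk$, hence has a moderate inverse. By
Cramer's rule, $\widetilde\Psi_j$ is $\eta$-bounded up to degree $d_0$ with $\eta$ moderate.

\medskip\noindent\emph{Step 2: local solutions.}
We claim that there is $R'\geq1$ such that for all $x\in X$ and $\rho\in[p^{-2},p^{-1}]$, every
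section $w$ of $\im(\Psi_j)\otimes L^p$ over $B(x,R'\rho)$ has a preimage under $\Psi_j$ over
$B(x,\rho)$, with bounds.

On such a ball, $L^p$ has a holomorphic frame with norm between $1/C$ and $C$, so that we can
ignore this factor. Work in the affine chart centered at $x$. As $X$ is locally a graph over
its tangent space, $w$ extends holomorphically to an ambient ball of comparable radius without
increasing its supremum. The extension is locally in the image of $\widetilde\Psi_j$, thanks to
the added columns, hence is of the form $\widetilde\Psi_ju$ by Cartan's Theorem B.

Now apply Lemma \ref{local} after the linear change of homogeneous coordinates which sends
$D(1/R)$ to an ambient ball of radius comparable to $\rho$ containing $B(x,\rho)$. This change
preserves the Hilbert function, and multiplies $\eta$ by at most $C\rho^{-d_0}$. The claim
follows.

\medskip\noindent\emph{Step 3: gluing.}
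We use alternating \v Cech cochains, with differential $\check d$, starting from
$\mathcal U_{1/p}$. By a \emph{refinement}, we mean passing from $\mathcal U_\rho$ to
$\mathcal U_{\rho'}$ with $\rho'=\rho/(2R'+4)$, assigning to $B(x',\rho')$ a member of
$\mathcal U_\rho$ containing $B(x',(R'+2)\rho')$. Only a bounded number of refinements will
occur. By Step 2, after a refinement, every cochain with values in $\im(\Psi_j)\otimes L^p$
lifts to $R_j\otimes L^p$ with bounds.

Next, a cocycle of positive degree with values in $R_j\otimes L^p$ is a coboundary with bounds
after a refinement. We recall the argument of \cite[Prop.\,7.6.1]{Hor90}, which treats cocycles
$e$ of $\dbar$-closed $L_2$-forms by induction on the \v Cech degree. A partition of unity with
derivatives $O(p)$ gives $e=\check de_1$, where $\dbar e_1$ is a cocycle of lower degree. If
this degree is $0$, solve $\dbar e_2=\dbar e_1$ over $X$ and take $e_1-e_2$. Otherwise,
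$\dbar e_1=\check de_2$ with $e_2$ closed, by induction. Solve $\dbar e_3=e_2$ on each Stein
intersection, and take $e_1-\check de_3$. H\"ormander's estimates hold with a uniform constant,
by the positivity of $R_j\otimes L^p\otimes K_X^{-1}$ for large $p$. The mean value inequality
turns the $L_2$-bounds into bounds on a refinement.

We now show by descending induction on $j\geq1$ that every $j$-cocycle $e$ with values in
$\im(\Psi_j)\otimes L^p$ is, after refinements, a coboundary in the same sheaf with bounds. For
$j=n_0$, all cochains vanish. In general, write $e=\Psi_je_1$. Then $\check de_1$ is a
$(j+1)$-cocycle with values in $\im(\Psi_{j+1})\otimes L^p$, hence equals $\check de_2$ with
$e_2$ in this sheaf. The cocycle $e_1-e_2$ of $R_j\otimes L^p$ is then of the form $\check de_3$,
and $e=\check d(\Psi_je_3)$. Finally, for $j=0$ and $e=w$, the same argument produces the global
section $v:=e_1-e_2$.
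\end{proof}

\section{Spectral estimates on the moduli space}\label{specsec}

Consider a sequence of stable bundles $E_i$ with Hilbert polynomial $P$, levels $p_i\to+\infty$
and numbers $\Lambda_i\geq p_i$, with the conventions of Section \ref{modsec}. In this Section,
we associate with these data a sequence of semistable sheaves $E'$, and show that $E'$ fails to
be stable exactly when $\delta_p(E)$ is negligible.

\subsection{The reduced sheaf}

Let $\pi$ and $\Phi$ be given by Proposition \ref{C0}. The integer $b$ is the same for almost all
$i$, and $\Phi$ identifies $E$ with a subsheaf of the fixed bundle $\GG:=(L^m)^{\oplus b}$. Let
$Q$ be the projective Quot scheme of subsheaves of $\GG$ with Hilbert polynomial $P$.

\begin{defi}
The \emph{reduced sheaf} $E'\subset\GG$ is the reduction of the sequence $\Phi(E)\in Q$.
\end{defi}

It is torsion-free with Hilbert polynomial $P$, and $h^0(E'\otimes L^p)=N$. For a fixed bundle
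$F$, the pairs $(\Psi,E'')$ with $\im\Psi\subset E''$ form a Zariski closed subset of
$\Hom(F,\GG)\times Q$. Hence for every moderate $\Psi:F\to\GG$,
\begin{equation}\label{incl}
\im\Psi\subset\Phi(E)\quad\Longrightarrow\quad\im\Psi'\subset E'\,.
\end{equation}
For a fixed large $l\in a\N$, the map $E''\mapsto H^0(X,E''\otimes L^l)$ embeds $Q$ in a
Grassmannian, and these sections generate $E''\otimes L^l$. Using the affine chart of the largest
Pl\"ucker coordinate, we get a bounded homomorphism $U:(L^{-l})^{\oplus P(l)}\to\GG$ with
\begin{equation}
\im U=\Phi(E)\,,\qquad\im U'=E'\,.
\end{equation}
We will freely use that for holomorphic sections of a fixed bundle twisted by $L^p$, the $L_1$,
$L_2$ and supremum norms agree up to powers of $p$.

\begin{lem}\label{iota}
There exist an isomorphism $\iota:\HH_p\to H^0(X,E'\otimes L^p)$ and a negligible $\epsilon$ such
that $\sup|\iota s-\Phi s|\leq\epsilon\|s\|_q$ for all $s\in\HH_p$.
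\end{lem}
\begin{proof}
By Proposition \ref{division}, every section of $E'\otimes L^p$ of norm $1$ is of the form $U'v$,
with a uniform moderate bound on $v$. It is thus negligibly close to $Uv\in\Phi(\HH_p)$. The
subspaces $H^0(X,E'\otimes L^p)$ and $\Phi(\HH_p)$ of $H^0(X,\GG\otimes L^p)$ have the same
dimension, so that their $L_2$-orthogonal projectors are negligibly close. Let $\iota$ be $\Phi$
followed by the projection on the first one, and use Part 4 of Proposition \ref{C0}.
\end{proof}

\begin{lem}\label{semistable}
The sheaf $E'$ is semistable. If it is not stable, then $\delta_p(E)$ is negligible.
\end{lem}
\begin{proof}
Let $F\subset E'$ be any sequence of subsheaves of rank $0<k<r$, and let $A$ be the orthogonal
projector on $W:=\iota^{-1}H^0(X,F\otimes L^p)$. By Lemma \ref{iota}, the restriction of
$\Phi\ev_x$ to $W$ is negligibly close to a map of rank at most $k$, uniformly in $x$.

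Fix $t\in\N$. By Part 3 of Proposition \ref{C0}, the eigenvalue
$\sigma_{k+1}=\mathsf s_{k+1}(\ev_xA)^2$ of $\sigma(A)$ is then uniformly negligible outside a set
of measure $C\Lambda^{-\alpha t}$. As $\sigma_{k+1}\leq1$ and $t$ is arbitrary, its integral is
negligible. By \eqref{Dproj}, there is a negligible $\epsilon$ such that
\begin{equation}
0\leq\DD(A)\leq\frac{kN}r-h^0(F\otimes L^p)+\epsilon\,.
\end{equation}
By integrality, we get $h^0(F\otimes L^p)\leq kN/r$, and $E'$ is semistable by Theorem \ref{HL}.
If it is not stable, we can choose $F$ achieving equality. Then $\DD(A)$ is negligible, while the
traceless part of $A$ has squared norm $Nk(r-k)/r^2$.
\end{proof}

\begin{prop}\label{key}
If $\delta_p(E)$ is negligible, then $E'$ is not stable.
\end{prop}
\begin{proof}
\emph{Step 1: an almost holomorphic projector.}
Let $A_0$ be Hermitian and traceless, with $\|A_0\|=1$ and $\DD(A_0)=\delta_p(E)$. In an
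orthonormal eigenbasis, with eigenvalues $a_j$, formula \eqref{Dir} gives for every real
function $f$,
\begin{equation}
\DD(f(A_0))=\frac N{2r}\sum_{j,j'}\big(f(a_j)-f(a_{j'})\big)^2\int_X|(\Pi_x)_{jj'}|^2\,d\nu(x)\,.
\end{equation}
The spectrum of $A_0$ has diameter at least $N^{-1/2}$, hence a gap of length at least $N^{-3/2}$.
The spectral projector $A\neq0,\Id$ on one side of this gap satisfies
$\DD(A)\leq N^3\delta_p(E)$, which is negligible.

Set $W:=\im A$ and $B:=\sigma(A)$. By Lemma \ref{Dlem}, both $\dbar B$ and $\Tr(B-B^2)$ are
negligible in $L_1$. By the $L_1$-Poincar\'e inequality, the real function $\Tr B$ is negligibly
close in $L_1$ to its mean $r\dim W/N$. Its distance to $\Z$ is also negligible in $L_1$. As the
mean lies in $\frac1N\Z$, it is an integer $k$, and
\begin{equation}\label{dimW}
\dim W=\frac{kN}r\,,\qquad0<k<r\,.
\end{equation}
Outside a set of negligible measure, $B$ is negligibly close to an orthogonal projector of rank
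$k$. Moreover, for $s\in W$ we have $(\Id-B(x))s(x)=\ev_xA(\Id-\Pi_x)s$, so that
\begin{equation}\label{Bs}
\int_X|(\Id-B)s|^2\,d\nu\leq\frac rN\,\DD(A)\,\|s\|_q^2\,.
\end{equation}

\medskip\noindent\emph{Step 2: a holomorphic replacement.}
By Part 1 of Proposition \ref{C0}, the smooth section $\Phi(\Id-B)\pi$ of a fixed bundle is
moderate, and its $\dbar$-derivative is negligible in $L_1$. On a fixed bundle, the operator giving
the minimal solution of the $\dbar$-equation is pseudodifferential of order $-1$, hence bounded on
$L_1$. We thus get a moderate holomorphic homomorphism
\begin{equation}
\Psi_1=\Phi(\Id-B)\pi+\mathcal R\,,
\end{equation}
with $\mathcal R$ negligible in $L_1$.

Set $\Psi:=\Phi\pi$, so that $\mathsf s_r(\Psi)\geq1$ on $\Omega$. There are thus a coordinate
inclusion $I_1$ and a coordinate projection $I_2$, both of rank $r$, such that the minor
$\mu:=\det(I_2\Psi I_1)$ satisfies $|\mu|\geq c$ on a subset $\Omega_1\subset\Omega$ with
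$\nu(\Omega_1)\geq c$. Writing $\mathrm{adj}$ for the adjugate matrix, set
\begin{equation}
Y:=I_1\,\mathrm{adj}(I_2\Psi I_1)\,I_2\,,\qquad
\Theta:=\Psi_1Y:\ \GG\longrightarrow\GG\otimes L^{2mr}\,.
\end{equation}
Both are moderate. Where $\mu\neq0$, the maps $\pi I_1$ and $I_2\Phi$ are invertible, so that
$\pi Y\Phi=\mu\,\Id_E$ there, and hence everywhere. This gives
\begin{equation}\label{Theta}
\Theta\Phi=\mu\,\Phi(\Id-B)+\mathcal R\,Y\Phi\,.
\end{equation}

Choose $x\in\Omega_1$ at which $\mathcal R$ is negligible and $B$ is negligibly close to an
orthogonal projector of rank $k$. By \eqref{Theta} and Part 2 of Proposition \ref{C0}, we have
$\mathsf s_{r-k}(\Theta\Psi)(x)\geq c/2$. So the reduction $\Theta'\Psi'$ has generic rank at least
$r-k$. By \eqref{incl}, the subsheaf
\begin{equation}
F:=E'\cap\Ker\Theta'
\end{equation}
therefore has rank at most $k$.

\medskip\noindent\emph{Step 3: counting sections.}
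Let $s\in W$ with $\|s\|_q=1$; all estimates below are uniform in $s$. By \eqref{Bs} and
\eqref{Theta}, the holomorphic section $\Theta\Phi s$ is negligible in $L_1$, hence in the supremum
norm. By Lemma \ref{iota}, so is $\Theta'\iota s$, which is a section of
$\im(\Theta'U')\otimes L^p$. By Proposition \ref{division}, we have $\Theta'\iota s=\Theta'U'v$ with
$v$ negligible. Thus $\iota s$ is negligibly close to
\begin{equation}
\iota s-U'v\in H^0(X,F\otimes L^p)\,.
\end{equation}
Since $\sup|\iota s|\geq p^{-C}$, the orthogonal projection from $\iota(W)$ to
$H^0(X,F\otimes L^p)$ is injective. By \eqref{dimW}, we get $h^0(F\otimes L^p)\geq kN/r$. In
particular $0<\rk F\leq k<r$, and $E'$ is not stable by Theorem \ref{HL}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{iter}}

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{semistable}, both $\Phi(E)$ and $E'$ lie in the open subset of $Q$ where the morphism
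to $\MM$ is defined. By \eqref{funct}, the class $[E']$ is the reduction of $[E]$. As
$\MM\setminus\MM^s$ is Zariski closed, it contains $[E']$ if and only if $d(E)$ is negligible.
Lemma \ref{semistable} and Proposition \ref{key} thus show that
\begin{equation}\label{equiv}
\delta_p(E)\text{ is negligible}\quad\Longleftrightarrow\quad d(E)\text{ is negligible}\,,
\end{equation}
for every choice of the sequences $E_i$, $p_i$ and $\Lambda_i$.

If the lower bound in \eqref{mainfla} failed for all $K$ and $p_0$, we could find $E_i$ and
$p_i\geq i$ such that $\delta_{p_i}(E_i)<\Lambda_i^{-i}$, with $\Lambda_i:=p_i/d(E_i)$. Then
$\delta_p(E)$ is negligible while $d(E)\geq\Lambda^{-1}$, which contradicts \eqref{equiv}. The upper
bound reads $d(E)\geq(\delta_p(E)/p)^K$, and follows in the same way with
$\Lambda_i:=p_i/\delta_{p_i}(E_i)$.\qed

\medskip\noindent{\bf Proof of Theorem \ref{iter}.}
Set $j_p:=\lceil\log(2N)/\delta_p(E)\rceil$. Iterating \eqref{contr}, we get
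$\kappa(\TT^j(q),q_p)\leq1+\epsilon$ for all $j\geq5j_p\log(\kappa(q,q_p)/\epsilon)$. Part 1 thus
follows from Theorem \ref{main}.

For Part 2, set $q_0:=\Hilb(h^E\otimes h^{L^p})$, and assume that $\kappa(q_0,q_p)>p_i^{\,i}$ along
a sequence $p=p_i\to+\infty$. Take $E_i:=E$ and $\Lambda_i:=p_i$. Scaling $q_p$ multiplies $\Phi$ by
a constant, so that we can assume $\sup|\Phi|_{h^E}=1$. By \eqref{incl}, the reduction $\Phi'$ is a
non-zero homomorphism from $E$ to $E'$. As $E$ is stable and $E'$ is semistable with the same
Hilbert polynomial, it is injective.

Hence $\Lambda^r\Phi'\neq0$, so that $\sup|\Lambda^r\Phi|_{h^E}\geq p^{-C}$. By \eqref{Remez},
Part 3 of Proposition \ref{C0} then holds with $h^E$ in place of $h$. The standard upper bound for
the Bergman kernel of $h^E\otimes h^{L^p}$ gives $\sup|s|_{h^E}\leq C\|s\|_{q_0}$, and the argument
of \eqref{absorb} shows that Part 4 holds with $q_0$ in place of $q_p$. Both norms are thus
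equivalent to $\sup|\Phi s|$ up to fixed powers of $p$, which is a contradiction.\qed

\section{Physical interpretation and examples}\label{exsec}

In this Section, we interpret subsheaves as observables with small quantum noise, then construct
bundles for which the noise is much smaller than subsheaves can account for.

\subsection{Subsheaves and quantum noise}

In \cite{IP21}, the spectrum of the Berezin transform is interpreted as the quantum noise of a
quantum-classical hybrid. By Lemma \ref{Dlem}, the noiseless observables are the holomorphic
endomorphisms, such as a spin component in the Stern-Gerlach experiment. A stable bundle has no
non-trivial ones. Theorem \ref{main} shows that it can imitate one beyond polynomial accuracy only
by approaching, in $\MM$, the class of a direct sum. In the spirit of the question closing
\cite[Ex.\,5.2]{IP21}, the distance to such classes is audible up to powers, and so is Mumford
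stability.

\medskip\noindent{\bf Proof of Theorem \ref{sharp}, Part 1.}
Let $A$ be the orthogonal projector on $W:=H^0(X,F\otimes L^p)$. Its symbol has rank at most $k$, so
that \eqref{Dproj} gives
\begin{equation}\label{subsheaf}
\delta_p(E)\,\dim W\,\Big(1-\frac{\dim W}N\Big)\leq\DD(A)\leq\frac{kN}r-\dim W\,.
\end{equation}
For large $p$, we have $\dim W=\chi(F\otimes L^p)=\frac{kN}r(1+o(1))$, and \eqref{Cheeger} follows.
If $E$ is not Mumford stable, some $F$ gives equal coefficients of $p^{n-1}$ in \eqref{Gies}, so that
$\delta_p(E)=O(p^{-2})$. If it is Mumford stable, we use \eqref{IP}.\qed

\subsection{Homogeneous bundles with small gap}

Let $X=(\CP^1)^5$ and $L=\OO(1,\dots,1)$, with $\om$ invariant under $G:=SU(2)^5$. We describe
homogeneous bundles by quivers, as in \cite{AG03}. Our quiver contains a cycle, along which many
moderately small couplings force two others to be extremely small. Comparable effects of the length of
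chains in a quiver appear in the work of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP23} on
gradient flows.

Let $\mathbf e_1,\dots,\mathbf e_5$ be the standard basis of $\Z^5$. Take a cycle with vertices
$j\in\Z/6w\Z$, labelled by $\lambda(j):=(\lambda_j,-1,3)\in\Z^5$, where $\lambda_0,\lambda_1,\dots$
runs periodically through
\begin{equation}
(1,1,-1),\ (-1,1,-1),\ (-1,1,1),\ (-1,-1,1),\ (1,-1,1),\ (1,-1,-1)\,.
\end{equation}
Let $\Gamma$ be the graph obtained by adding four vertices $a_1,a_2,a_3,a_4$, joined respectively to
$0,3,3,a_3$, with labels
\begin{equation}
\lambda(0)-2\mathbf e_5\,,\quad\lambda(3)+2\mathbf e_5\,,\quad
\lambda(3)+2\mathbf e_4\,,\quad\lambda(3)+2\mathbf e_4-2\mathbf e_5\,.
\end{equation}
Call $a_2$, $a_3$ and the even $j$ \emph{sources}, and the other vertices \emph{sinks}. Each edge joins
a source $u$ to a sink $v$ with $\lambda(v)=\lambda(u)-2\mathbf e_i$, and we call $i$ its
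\emph{direction}. The edges at any vertex have distinct directions.

Fix $o\in X$, with stabilizer a Borel subgroup of $SL(2,\C)^5$. Let $E_o$ be the vector space with basis
$(e_v)_{v\in\Gamma}$, and let the maximal torus act on $e_v$ as on the fibre of $\OO(\lambda(v))$. Let
the nilpotent generator $\mathsf n_i$ of the $i$-th factor send $e_u$ to $e_v$ for each edge of direction
$i$ from a source $u$ to a sink $v$, and kill the other basis vectors. All products
$\mathsf n_i\mathsf n_j$ vanish, so that this is a representation of the Borel subgroup. It defines a
homogeneous bundle $E$ of rank $r=6w+4$.

For large $p$, we have $\HH_p=\bigoplus_uV_u$, where $V_u\simeq H^0(X,\OO(\lambda(u))\otimes L^p)$ is
irreducible. For a source $u$, this is the unique equivariant lift to the subbundle spanned by $e_u$ and
its neighbors. Each weight vector of $V_u$ evaluates at $o$ to a multiple of a single $e_v$. Write
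$c_{uv}$ for the squared modulus of this multiple for a unit weight vector, where the invariant norm of
$V_u$ is normalized by $c_{uu}=1$. For $u\neq v$, we have $c_{uv}=0$ unless $u$ is a source adjacent to
$v$, in direction $i$ say. In that case, the representation theory of $SU(2)$ gives
$c_{uv}=1/(p+\lambda(u)_i)$. In particular, $c_{uv}=1/(p+1)$ on all edges of the cycle.

Set $t:=p+1$, $f:=(t+1)(t-1)^2$ and $g:=(t+3)f$. From $\dim V_u=\prod_i(t+\lambda(u)_i)$, we find
\begin{equation}\label{dims}
\dim V_u=tg\pm\begin{cases}g-4f&\text{if }u=a_1,\,a_4\,,\\ g-8f&\text{if }u=a_2\,,\\
g&\text{otherwise}\,,\end{cases}
\end{equation}
with sign $+$ for sources and $-$ for sinks. Summing over $u$ gives $N/r=tg$.

\begin{lem}\label{exbal}
For all large $p$, the bundle $E$ admits a $G$-invariant balanced product, for which the basis $(e_v)$ is
orthogonal, and $\delta_p(E)=O(p^{-(3w+1)/2})$.
\end{lem}
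\begin{proof}
Let $q$ be the orthogonal sum of the products of the $V_u$ multiplied by numbers $q_u>0$. Then $\FS(q)$ is
diagonal at $o$, with entries given by $h_v^{-1}=\sum_uc_{uv}/q_u$. Distinct vertices with the same label
have no common neighbor. By Schur's Lemma, $\TT(q)$ is thus of the same form as $q$, with coefficients
$\frac{tg}{\dim V_u}\sum_vc_{uv}h_v$. In terms of $y_{uv}:=tg\,c_{uv}h_v/q_u$, the equations for a balanced
product read
\begin{equation}\label{scaling}
\sum_uy_{uv}=tg\,,\qquad\sum_vy_{uv}=\dim V_u\,.
\end{equation}
They force $y_{uu}=tg$ for sources and $y_{uu}=\dim V_u$ for sinks. What remains is that the values of $y$
on the edges at each vertex $u$ add up to $|\dim V_u-tg|$.

By \eqref{dims}, we get a positive solution for each $z\in(0,4f)$ as follows. On the edges $0a_1$, $3a_2$,
$3a_3$, $a_3a_4$, take the values $g-4f$, $g-8f$, $4f$, $g-4f$. Along the cycle, starting with the edge from
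$0$ to $1$, take
\begin{equation}
z,\quad g-z,\quad z,\quad 4f-z,\quad g-4f+z,\quad 4f-z,\quad\dots,\quad 4f-z\,.
\end{equation}
As $\Gamma$ has a single cycle, such a solution comes from numbers $q_u$ and $h_v$ if and only if the
alternating product of the $y_{uv}/c_{uv}$ along the cycle equals $1$, that is,
\begin{equation}\label{holonomy}
z^2\,(g-4f+z)^{3w-2}=(g-z)\,(4f-z)^{3w-1}\,.
\end{equation}
This has a root $z\in(0,4f)$ by the intermediate value theorem, which gives the balanced product. As
$f\sim p^3$ and $g\sim p^4$, equation \eqref{holonomy} implies $z^2=O(p^{9-3w})$.

Let $A$ be the orthogonal projector on $V_1\oplus V_2$, which has rank $2tg$. Its symbol is $G$-invariant and
diagonal at $o$. Its non-zero entries are $1-z/(tg)$, $1$ and $z/(tg)$, at the vertices $1$, $2$ and $3$. By
\eqref{Dproj}, we get $\DD(A)\leq2z$, so that
\begin{equation}
\delta_p(E)\leq\frac{z}{tg\,(1-2/r)}=O\big(p^{-(3w+1)/2}\big)\,.\qedhere
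\end{equation}
\end{proof}

\noindent{\bf Proof of Theorem \ref{sharp}, Part 2.}
By Lemma \ref{exbal}, it remains to show that $E$ is stable. By Lemma \ref{Dlem} and \eqref{subsheaf}, it
suffices to show that the algebra $\mathfrak A:=H^0(X,\End E)$ is reduced to $\C$. Again by Lemma \ref{Dlem},
this algebra is closed under adjoints for the balanced metric.

A $G$-invariant element of $\mathfrak A$ thus acts on $E_o$ commuting with the torus, the $\mathsf n_i$ and
their adjoints. It acts on $e_{a_2}$ by a scalar, since the label of $a_2$ occurs only once. The
$\mathsf n_i$ and $\mathsf n_i^*$ move basis vectors along the edges of the connected graph $\Gamma$, so that
it acts by the same scalar on all of $E_o$. Hence $\mathfrak A^G=\C$.

The connected group $G$ fixes the center of $\mathfrak A$, so that $\mathfrak A$ is a matrix algebra. As $G$ is
simply connected, we get $\mathfrak A=\End(V_*)$ for an irreducible representation $V_*$ of $G$, and
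$E\simeq V_*\otimes E_1$ for a homogeneous bundle $E_1$. If the $i$-th factor of $G$ acted non-trivially on
$V_*$, then for every label $\lambda$ of $\Gamma$, one of $\lambda\pm2\mathbf e_i$ would be a label too. This
fails at the vertex $a_2$ for $i\leq4$, and at the vertex $1$ for $i=5$. So $V_*$ is trivial, and
$\mathfrak A=\C$.\qed

\end{document}
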